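\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\e}{\mathrm e}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
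\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem*{exe}{Example}

\begin{document}

\title{On the multiplicity of the zeros of Dedekind zeta functions without Artin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artin's holomorphy conjecture implies that, if the group of a Galois extension $L/K$ has an irreducible character of degree $m$, then $\zeta_L$ has infinitely many non-trivial zeros of multiplicity at least $m$. Hu, Kaneko, Martin and Schildkraut proved this unconditionally for $m\leq 3$ and left the general case as a conjecture. We prove it up to a fixed power: for every Galois group, a positive proportion of the zeros have multiplicity at least $m^c$, with $c>0$ absolute. For the splitting field of a polynomial of degree $n$ we reach multiplicity $m/10^{n}$, which gives the predicted exponent for the symmetric and alternating groups. We also prove the conjecture itself for $m=4$ and for all the groups $\AGL_n(\F_q)$, and we exhibit extensions without intermediate fields whose zeta functions have infinitely many multiple zeros.
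\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Background on multiple zeros}\label{subsec:back}

In 1923, Artin attached an $L$-function to each character of the group $G$ of a Galois extension of number fields $L/K$. These functions factor the Dedekind zeta function of $L$:
\begin{equation}\label{eq:artin}
\zeta_L(s)=\prod_{\chi\in\Irr(G)}L(s,\chi)^{\chi(1)}\,.
\end{equation}
Artin conjectured that they are holomorphic away from $s=1$. If so, each zero of $L(s,\chi)$ in the critical strip is a zero of $\zeta_L$ of multiplicity at least $\chi(1)$. In general, however, the factors are only known to be meromorphic. Even when $L(s,\chi)$ is entire, its zeros could be partly cancelled in~\eqref{eq:artin} by poles of the other factors.

Let $N_L(T)$ be the number of zeros $\rho$ of $\zeta_L$ with $0<\Re\rho<1$ and $|\Im\rho|\leq T$, counted with multiplicity. Let $N_L(T;r)$ be the contribution to $N_L(T)$ of the zeros of multiplicity at least $r$, and let $D_L(T)$ be the number of distinct zeros in the same region.

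\begin{defi}
For a number field $L$, we denote by $\mu(L)$ the supremum of the integers $r\geq 1$ such that
\[
\liminf_{T\to\infty}\frac{N_L(T;r)}{N_L(T)}>0\,.
\]
For a finite group $G$, we denote by $b(G)$ the largest degree of an irreducible character.
\end{defi}

Artin's conjecture implies that $\mu(L)\geq b(G)$, and one expects equality when $K=\Q$.

In 1974, Stark~\cite{St} proved that no $L(s,\chi)$ has a pole at a simple zero of $\zeta_L$. Foote and Murty~\cite{FM} and Foote and Wales~\cite{FW} extended this to other zeros of small order when $G$ is solvable. Browkin~\cite{Bro} obtained infinitely many zeros of multiplicity at least $q-1$ when $G=\AGL_1(\F_q)$, a group for which Artin's conjecture is known, and he asked whether multiple zeros occur for every non-abelian $G$. Hu, Kaneko, Martin and Schildkraut~\cite{HKMS} showed that they do, and proposed the following statements (\cite[Conjectures 6.2 and 6.1]{HKMS}).

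\begin{conj}\label{conj:gal}
If $\Gal(L/K)$ has an irreducible character of degree at least $m$, then $\zeta_L$ has infinitely many non-trivial zeros of multiplicity at least $m$.
\end{conj}

\begin{conj}\label{conj:nongal}
Let $M/K$ be Galois with group $G$, let $B$ be a subgroup of $G$ and let $L=M^B$. If $\Ind_B^G1$ has a repeated irreducible constituent, then $\zeta_L$ has infinitely many non-trivial multiple zeros.
\end{conj}

They proved Conjecture~\ref{conj:gal} for $m\leq 3$. Their method is to pass to a suitable solvable \emph{section} of $G$, that is, a quotient of a subgroup. For large groups this loses almost everything. A solvable section of the symmetric group $\Sym_n$ is a quotient of a solvable subgroup, so its order is at most $24^{(n-1)/3}$ by~\cite{Dix}, whereas $b(\Sym_n)=(n!)^{1/2-o(1)}$. As for Conjecture~\ref{conj:nongal}, they point out the case of a maximal subgroup $B$ as especially difficult, since there is then no smaller extension to pass to. This leaves two problems.
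\begin{enumerate}
\item[\bf a)] How close to $b(G)$ can one get, for an arbitrary Galois group, without any holomorphy assumption?
\item[\bf b)] Can multiple zeros be detected when $L/K$ has no intermediate field?
\end{enumerate}
We show that a fixed power of $b(G)$ is always attained, and that the answer to {\bf b)} is positive. We do not prove either conjecture in full.

\subsection{Statement of the main results}

All the results below are unconditional, and none of them uses information on the real parts of the zeros.

\subsubsection{Arbitrary Galois groups}

Our main theorem is a polynomial form of Conjecture~\ref{conj:gal}. We write $F(G)$ for the Fitting subgroup of $G$.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that, for every Galois extension of number fields $L/K$ with group $G$,
\[
\mu(L)\geq b(G)^c\qquad\text{and}\qquad \mu(L)\geq [G:F(G)]^c\,.
\]
Thus, if $G$ has an irreducible character of degree $m$, a positive proportion of the non-trivial zeros of $\zeta_L$ have multiplicity at least $m^c$.
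\end{thm}

The proof uses the classification of finite simple groups.

\subsubsection{Splitting fields and their subfields}

For large permutation groups we obtain the predicted exponent, and the classification is not needed.

\begin{thm}\label{thm:perm}
Let $L$ be the splitting field of a polynomial of degree $n\geq 1$ over a number field $K$, and let $G=\Gal(L/K)$. Then
\[
\limsup_{T\to\infty}\frac{D_L(T)}{N_L(T)}\leq\frac{10^{n-1}}{\sqrt{|G|}}\qquad\text{and}\qquad \mu(L)\geq\frac{\sqrt{|G|}}{10^{n-1}}\geq \frac{b(G)}{10^{n-1}}\,.
\]
In particular $\mu(L)\geq b(G)^{1-o(1)}$ as $(\log|G|)/n\to\infty$.
\end{thm}

For the full symmetric group we have a sharper bound, which applies to all the intermediate fields.

\begin{thm}\label{thm:sym}
Let $M/K$ be a Galois extension of number fields with group $\Sym_n$, let $B$ be a subgroup of $\Sym_n$ and let $L=M^B$. Then
\[
\limsup_{T\to\infty}\frac{D_L(T)}{N_L(T)}\leq\frac{|B|\,\e^{n+4\sqrt n}}{\sqrt{n!}}\qquad\text{and}\qquad \mu(L)\geq\frac{\sqrt{n!}}{|B|\,\e^{n+4\sqrt n}}\,.
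\]
\end{thm}

Taking $B=\{1\}$, we see that the zeros of $\zeta_M$ of multiplicity less than $\e^{-2n}\sqrt{n!}$ make up a proportion at most $\e^{-n+4\sqrt n}$ of all its zeros. Taking $B$ primitive answers problem {\bf b)}.

\begin{cor}\label{cor:prim}
With notation as in Theorem~\ref{thm:sym}, assume that $n\geq 500$ and that $B$ is primitive and does not contain $\Alt_n$. Then a positive proportion of the non-trivial zeros of $\zeta_L$ are multiple. Hence Conjecture~\ref{conj:nongal} holds for $G=\Sym_n$, $n\geq 500$, and every primitive subgroup $B$.
\end{cor}

\begin{exe}
Let $p>500$ be prime and let $M/\Q$ have group $\Sym_p$. Let $B$ be a maximal subgroup containing $\AGL_1(\F_p)$. It is primitive, and it differs from $\Alt_p$ because it contains a $(p-1)$-cycle. So $L=M^B$ has no subfield other than $\Q$ and $L$, and $\zeta_L$ has infinitely many multiple zeros.
\end{exe}

\subsubsection{The exact multiplicity}

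Finally, we prove Conjecture~\ref{conj:gal} as stated in two situations. The first extends Browkin's example to a family of groups which are not solvable for $n\geq 3$.

\begin{prop}\label{prop:affine}
If $\Gal(L/K)=\AGL_n(\F_q)$, then
\[
\mu(L)\geq b(\AGL_n(\F_q))=\prod_{i=1}^n(q^i-1)\,.
\]
\end{prop}

The second is proved in the appendix.

\begin{thm}\label{thm:four}
Let $L/K$ be Galois with group $G$. If $b(G)\geq 4$ then $\mu(L)\geq 4$, so that Conjecture~\ref{conj:gal} holds for $m=4$. If $G$ is not solvable then $\mu(L)\geq 5$.
\end{thm}

Theorems~\ref{thm:main}, \ref{thm:perm} and~\ref{thm:sym} rest on a counting argument. We write the regular character as a linear combination of characters induced from linear characters of a few very large subgroups. The coefficients may be negative and their size is irrelevant. Every zero of $\zeta_L$ is then a zero of one of a few Hecke $L$-functions of small degree. These have far fewer zeros than $\zeta_L$, so the zeros of $\zeta_L$ must be repeated many times. Replacing Artin's conjecture by well chosen monomial characters goes back to Artin and Brauer. It has been used recently, for questions related to the Chebotarev density theorem, by Lemke Oliver and Smith~\cite{LS} and, for $\Sym_n$, by Cho, Lemke Oliver and Zaman~\cite{CLZ}.

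\section{Monomial characters and the counting of zeros}\label{sec:count}

In this section we reduce our statements to questions about finite groups.

\subsection{Positive combinations of monomial characters}

Let $M/K$ be Galois with group $G$, and let $\reg_G$ be the regular character. A \emph{pair} of $G$ is a couple $(H,\psi)$, where $H$ is a subgroup of $G$ and $\psi$ is a linear character of $H$. The characters $\Ind_H^G\psi$ are called \emph{monomial}. By invariance under induction and Artin reciprocity, $L(s,\Ind_H^G\psi)$ is a Hecke $L$-function of the field $M^H$. It is therefore holomorphic in the strip $0<\Re s<1$, and its number of zeros in this strip with $|\Im s|\leq T$ is
\begin{equation}\label{eq:count}
\Big(\frac{[M^H:\Q]}{\pi}+o(1)\Big)T\log T=\Big(\frac1{|H|}+o(1)\Big)N_M(T)
\end{equation}
(see~\cite[Theorem 5.8]{IK}). The next lemma is the reduction of~\cite[\S4]{HKMS}.

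\begin{lem}\label{lem:section}
Let $L/K$ be Galois with group $G$ and let $Q$ be a section of $G$. Then there is a Galois extension $L'/K'$ with group $Q$ such that $\mu(L)\geq\mu(L')$.
\end{lem}

\begin{proof}
Write $Q=B/N$ with $N\lhd B\subset G$, and take $L'=L^N$ and $K'=L^B$. Since $L/L'$ is Galois, $\zeta_L/\zeta_{L'}$ is entire by the theorem of Aramata and Brauer~\cite{Ara,Bra}. Hence $N_L(T;r)\geq N_{L'}(T;r)$, while $N_L(T)\asymp N_{L'}(T)$.
\end{proof}

\begin{lem}\label{lem:positive}
Let $L/K$ be Galois with group $G$, and let $m\geq 1$ be an integer. Then $\mu(L)\geq m$ in each of the following cases:
\begin{enumerate}
\item $\reg_G-m\Ind_H^G\psi$ is a sum of monomial characters, for some pair $(H,\psi)$;
\item $G$ is nilpotent and $m=b(G)$;
\item $G$ has an abelian subgroup $A$ whose normalizer has an orbit of length $m$ on the dual group $\widehat A$.
\end{enumerate}
\end{lem}

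\begin{proof}
In case (1), $\zeta_L(s)/L(s,\Ind_H^G\psi)^m$ is holomorphic in the critical strip, and we conclude by~\eqref{eq:count}. Case (2) follows because the irreducible characters of a nilpotent group are monomial. Case (3) follows because $\reg_G=\sum_{\psi\in\widehat A}\Ind_A^G\psi$ and conjugate characters of $A$ induce the same character of $G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:affine}]
Put $G_n=\AGL_n(\F_q)=V\rtimes\GL_n(\F_q)$ and $m_n=\prod_{i=1}^n(q^i-1)$, with $G_0$ trivial and $m_0=1$. We prove by induction that $b(G_n)=m_n$ and that condition (1) of Lemma~\ref{lem:positive} holds for $G_n$ with $m=m_n$.

The group $\GL_n(\F_q)$ is transitive on the $q^n-1$ non-trivial characters of $V$. The stabilizer $J$ of such a character $\lambda$ is isomorphic to $G_{n-1}$, and $\lambda$ extends to a linear character $\tilde\lambda$ of $V\rtimes J$ which is trivial on $J$. We have
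\[
\reg_{G_n}=\Ind_V^{G_n}1+(q^n-1)\Ind_{V\rtimes J}^{G_n}(\tilde\lambda\cdot\reg_J)\,,
\]
where characters of $J$ are inflated to $V\rtimes J$. For each pair $(H,\psi)$ of $J$, the character $\tilde\lambda\cdot\Ind_H^J\psi$ is induced from a linear character of $V\rtimes H$. So condition (1) passes from $(G_{n-1},m_{n-1})$ to $(G_n,m_n)$.

By Clifford theory, $b(G_n)$ is the larger of $b(\GL_n(\F_q))$ and $(q^n-1)b(G_{n-1})=m_n$. Since
\[
b(\GL_n(\F_q))^2\leq|\GL_n(\F_q)|=\prod_{i=1}^nq^{i-1}(q^i-1)\leq m_n^2\,,
\]
we get $b(G_n)=m_n$.
\end{proof}

\subsection{Arbitrary combinations and distinct zeros}

We now drop the positivity requirement.

\begin{defi}\label{def:kappa}
A finite family $\mathcal F$ of pairs of $G$ \emph{spans} a class function $t$ if $t$ is a complex linear combination of the characters $\Ind_H^G\psi$ with $(H,\psi)\in\mathcal F$. The \emph{weight} of $\mathcal F$ is
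\[
w(\mathcal F)=\sum_{(H,\psi)\in\mathcal F}\frac1{|H|}\,.
\]
We denote by $\kappa(G)$ the least weight of a family that spans $\reg_G$.
\end{defi}

\begin{prop}\label{prop:count}
Let $M/K$ be Galois with group $G$, let $B$ be a subgroup of $G$ and let $L=M^B$. If $\Ind_B^G1$ is spanned by a family of weight $w$, then
\[
\limsup_{T\to\infty}\frac{D_L(T)}{N_L(T)}\leq|B|w\qquad\text{and}\qquad\mu(L)\geq\frac1{|B|w}\,.
\]
Moreover, $\mu(M)\geq1/\kappa(Q)$ for every section $Q$ of $G$.
\end{prop}

\begin{proof}
Let $\mathcal F$ be the family, and let $\rho$ be a zero of $\zeta_L$ in the critical strip. The map $\chi\mapsto\ord_{s=\rho}L(s,\chi)$ is additive on characters, so it extends to a linear form on the class functions of $G$. This form does not vanish at $\Ind_B^G1$. Hence it does not vanish at $\Ind_H^G\psi$ for some $(H,\psi)\in\mathcal F$. As $L(s,\Ind_H^G\psi)$ is holomorphic at $\rho$, it has a zero there. By~\eqref{eq:count},
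\[
D_L(T)\leq(w+o(1))N_M(T)=(|B|w+o(1))N_L(T)\,.
\]
Let $r$ be the least integer such that $r\geq 1/(|B|w)$. Then
\[
N_L(T)-N_L(T;r)\leq(r-1)D_L(T)\,,
\]
and $(r-1)|B|w<1$. Thus $\mu(L)\geq r$. The last assertion follows from the case $B=\{1\}$ and Lemma~\ref{lem:section}.
\end{proof}

\begin{rk}\label{rk:lower}
The number $|G|w(\mathcal F)$ is the sum of the degrees of the characters induced from $\mathcal F$. If $\mathcal F$ spans $\reg_G$, every irreducible character occurs in one of them. Therefore
\[
\kappa(G)\geq\frac1{|G|}\sum_{\chi\in\Irr(G)}\chi(1)\geq\frac1{b(G)}\geq\frac1{\sqrt{|G|}}\,.
\]
We will see that $\kappa(G)$ is close to this lower bound for large permutation groups.
\end{rk}

\section{A group theoretic invariant forcing high multiplicities}\label{sec:kappa}

We first describe how $\kappa$ behaves under the usual constructions. We then bound it for symmetric groups, and deduce a bound for all permutation groups.

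\subsection{Subgroups, products and wreath products}

\begin{lem}\label{lem:basic}
Let $G$ and $G'$ be finite groups.
\begin{enumerate}
\item If $B$ is a subgroup of $G$, then $\kappa(G)\leq\kappa(B)\leq[G:B]\,\kappa(G)$.
\item We have $\kappa(G\times G')\leq\kappa(G)\kappa(G')$.
\item If $A$ is an abelian subgroup of $G$ whose normalizer has $\nu$ orbits on $A$, then $\kappa(G)\leq\nu/|A|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A family of pairs of $B$ spanning $\reg_B$ also spans $\reg_G=\Ind_B^G\reg_B$. This gives the first inequality. Conversely, $\reg_G$ restricts to $[G:B]\reg_B$. By Mackey's formula, $\Ind_H^G\psi$ restricts to a sum of characters $\Ind_{H_i}^B\psi_i$ with $\psi_i$ linear. Comparing degrees gives $\sum_i1/|H_i|=[G:B]/|H|$, whence the second inequality.

(2) Use the pairs $(H\times H',\psi\times\psi')$, where $(H,\psi)$ and $(H',\psi')$ run over families of least weight for $G$ and $G'$.

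(3) By Brauer's permutation lemma, the normalizer also has $\nu$ orbits on $\widehat A$. The pairs $(A,\psi)$, with one $\psi$ in each orbit, span $\reg_G$.
\end{proof}

\begin{lem}\label{lem:wreath}
Let $G$ and $Q$ be finite groups, let $Q$ act on $\{1,\dots,s\}$, and let $W=G^s\rtimes Q$, where $Q$ permutes the factors. Then $\kappa(W)\leq\kappa(G)^s\kappa(Q)$.
\end{lem}

\begin{proof}
Let $(H_j,\psi_j)_{j\in J}$ be a family of weight $\kappa(G)$ spanning $\reg_G$. For $x\in J^s$ put $H_x=\prod_iH_{x_i}$ and $\psi_x=\prod_i\psi_{x_i}$. Then $\reg_W=\Ind_{G^s}^W\reg_{G^s}$ is a linear combination of the characters $\Ind_{H_x}^W\psi_x$, and these depend only on the $Q$-orbit of $x$.

The stabilizer $Q_x$ of $x$ normalizes $H_x$ and fixes $\psi_x$. So $\psi_x$ extends to a linear character $\tilde\psi_x$ of $W_x=H_x\rtimes Q_x$ which is trivial on $Q_x$. Inflating characters from $Q_x$ to $W_x$, we have
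\[
\Ind_{H_x}^{W_x}\psi_x=\tilde\psi_x\cdot\reg_{Q_x}\qquad\text{and}\qquad\tilde\psi_x\cdot\Ind_B^{Q_x}\phi=\Ind_{H_x\rtimes B}^{W_x}(\tilde\psi_x\phi)
\]
for every pair $(B,\phi)$ of $Q_x$. Hence $\Ind_{H_x}^W\psi_x$ is spanned by a family of pairs of $W$ of weight $\kappa(Q_x)/|H_x|$. By Lemma~\ref{lem:basic}(1), $\kappa(Q_x)\leq[Q:Q_x]\kappa(Q)$, and $[Q:Q_x]$ is the length of the orbit of $x$. Summing over representatives of the orbits, we get
\[
\kappa(W)\leq\kappa(Q)\sum_{x\in J^s}\frac1{|H_x|}=\kappa(Q)\kappa(G)^s\,.\qedhere
\]
\end{proof}

\subsection{Symmetric groups}

\begin{prop}\label{prop:sym}
For every $n\geq1$, there is a family of pairs of $\Sym_n$ of weight at most $\e^{n+4\sqrt n}/\sqrt{n!}$ which spans all the class functions on $\Sym_n$.
\end{prop}

\begin{proof}
Let $\Lambda_n$ be the complex vector space of symmetric functions of degree $n$. We write $h_a$, $e_a$ and $s_\lambda$ for the complete, elementary and Schur functions. The characteristic map identifies $\Lambda_n$ with the space of class functions on $\Sym_n$ (see~\cite[I.7]{Mac}). Let $\alpha$ and $\beta$ be partitions with $|\alpha|+|\beta|=n$. Then $h_\alpha e_\beta$ corresponds to the character induced from the Young subgroup $\prod_i\Sym_{\alpha_i}\times\prod_j\Sym_{\beta_j}$ by the linear character which is trivial on each $\Sym_{\alpha_i}$ and is the sign on each $\Sym_{\beta_j}$. Let $\mathcal F_n$ consist of those of these pairs for which
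\begin{equation}\label{eq:large}
\prod_i\alpha_i!\prod_j\beta_j!\geq\e^{-n}\sqrt{n!}\,,
\end{equation}
and let $V_n\subset\Lambda_n$ be the span of the corresponding $h_\alpha e_\beta$.

We prove by induction that $V_n=\Lambda_n$, the case $n=0$ being clear. For an integer $a$ with $\sqrt n\leq a\leq n$ we have
\[
a!\geq(a/\e)^a\geq\e^{-a}n^{a/2}\geq\e^{-a}\sqrt{n!/(n-a)!}\,.
\]
Since $\Lambda_{n-a}=V_{n-a}$, it follows that
\begin{equation}\label{eq:ideal}
h_a\Lambda_{n-a}+e_a\Lambda_{n-a}\subset V_n\qquad(\sqrt n\leq a\leq n)\,.
\end{equation}
Let $\lambda$ be a partition of $n$, with conjugate $\lambda'$. As $\lambda_1\lambda_1'\geq n$, one of $\lambda_1$ and $\lambda_1'$ is at least $\sqrt n$. The Jacobi--Trudi identities (see~\cite[I.3]{Mac}) read
\[
s_\lambda=\det(h_{\lambda_i-i+j})_{1\leq i,j\leq\lambda_1'}=\det(e_{\lambda_i'-i+j})_{1\leq i,j\leq\lambda_1}\,.
\]
In one of these two determinants, all the entries of the first row have degree between $\sqrt n$ and $n$. Expanding along that row and using~\eqref{eq:ideal} gives $s_\lambda\in V_n$. The Schur functions span $\Lambda_n$, so the induction is complete.

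It remains to count the members of $\mathcal F_n$. For every $u>0$, the number of couples $(\alpha,\beta)$ with $|\alpha|+|\beta|=n$ is at most
\[
\e^{nu}\prod_{j\geq1}(1-\e^{-ju})^{-2}=\exp\Big(nu+\sum_{k\geq1}\frac{2}{k(\e^{ku}-1)}\Big)\leq\exp\Big(nu+\frac{\pi^2}{3u}\Big)\,.
\]
For $u=2/\sqrt n$ this is less than $\e^{4\sqrt n}$. Together with~\eqref{eq:large}, this bounds the weight.
\end{proof}

Theorem~\ref{thm:sym} follows at once from Propositions~\ref{prop:count} and~\ref{prop:sym}. For the corollary, and again below, we use a theorem of Praeger and Saxl~\cite{PS}: \emph{a primitive subgroup of $\Sym_n$ which does not contain $\Alt_n$ has order less than $4^n$.}

\begin{proof}[Proof of Corollary~\ref{cor:prim}]
We have $|B|<4^n$ and $n!\geq(n/\e)^n$. So Theorem~\ref{thm:sym} gives
\[
\frac{\log\mu(L)}{n}\geq\frac{\log n-1}{2}-\log4-1-\frac4{\sqrt n}\,.
\]
The right-hand side increases with $n$ and exceeds $0.04$ at $n=500$. Hence $\mu(L)\geq2$. For the two remaining primitive subgroups, $\Alt_n$ and $\Sym_n$, the permutation character has no repeated constituent and there is nothing to prove.
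\end{proof}

\subsection{Proof of Theorem~\ref{thm:perm}}

Put $\kappa^*(G)=\sqrt{|G|}\,\kappa(G)$. Lemma~\ref{lem:basic}(1) becomes
\begin{equation}\label{eq:star}
\kappa^*(G)\leq\sqrt{[G:B]}\,\kappa^*(B)\qquad\text{and}\qquad\kappa^*(B)\leq\sqrt{[G:B]}\,\kappa^*(G)\,,
\end{equation}
and Lemma~\ref{lem:wreath} holds with $\kappa^*$ in place of $\kappa$. By Proposition~\ref{prop:count} and the inequality $b(G)\leq\sqrt{|G|}$, Theorem~\ref{thm:perm} is a consequence of the following statement.

\begin{prop}\label{prop:perm}
If $P$ is a group of permutations of a set $\Omega$ with $k\geq1$ elements, then $\kappa^*(P)\leq10^{k-1}$.
\end{prop}

\begin{proof}
We argue by induction on $k$. If $P$ is trivial then $\kappa^*(P)=1$. Otherwise, choose an orbit with more than one point. In this orbit choose a system of blocks $\Delta_1,\dots,\Delta_t$ whose common size $n$ is minimal subject to $n\geq2$; we allow $t=1$. The stabilizer of $\Delta_1$ induces on it a primitive group $H\subset\Sym_n$.

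Let $\Omega'$ be obtained from $\Omega$ by collapsing each $\Delta_i$ to a point, and let $Q$ be the group of permutations of $\Omega'$ induced by $P$. Since $|\Omega'|=k-t(n-1)$, it suffices to prove that
\begin{equation}\label{eq:step}
\kappa^*(P)\leq10^{t(n-1)}\kappa^*(Q)\,.
\end{equation}
We distinguish two cases.

(i) \emph{Either $n\leq15$, or $H$ does not contain $\Alt_n$.} Then $|H|\leq10^{n-1}$. Indeed, for $n\leq15$ the arithmetic--geometric mean inequality gives $n!\leq((n+2)/2)^{n-1}\leq 10^{n-1}$, and for $n\geq16$ we have $|H|<4^n\leq10^{n-1}$.

After a suitable identification of the blocks, $P$ acts on the chosen orbit through $H^t\rtimes\Sym_t$. Hence $P$ embeds in $W=H^t\rtimes Q$, where $Q$ permutes the factors as it permutes the blocks. As $P$ maps onto $Q$, we have $[W:P]\leq|H|^t=[W:Q]$. Applying~\eqref{eq:star} twice,
\[
\kappa^*(P)\leq|H|^{t/2}\kappa^*(W)\leq|H|^t\kappa^*(Q)\,,
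\]
which gives~\eqref{eq:step}.

(ii) \emph{We have $n\geq16$ and $H\supset\Alt_n$.} Let $E$ be the kernel of $P\to Q$. We may assume that $E$ is non-trivial. It fixes the points outside the orbit and stabilizes each block. Being normal in $P$, it acts non-trivially on every $\Delta_i$. Its image in $\Sym(\Delta_i)$ is normalized by $\Alt(\Delta_i)$, and therefore contains $\Alt(\Delta_i)$. So the commutator subgroup $N$ of $E$ is a subgroup of $\prod_i\Alt(\Delta_i)$ which maps onto each factor.

By Scott's lemma on subdirect products of non-abelian simple groups~\cite[p.~328]{Sco}, there is a partition $I_1,\dots,I_s$ of $\{1,\dots,t\}$ such that $N=N_1\times\dots\times N_s$, where $N_j\simeq\Alt_n$ is a diagonal subgroup of $\prod_{i\in I_j}\Alt(\Delta_i)$. The group $P$ normalizes $N$ and permutes the $N_j$ as it permutes the $I_j$, hence through $Q$. Since $n>6$, we have $\Aut(N)\simeq\Sym_n^s\rtimes\Sym_s$. Conjugation on $N$ and projection to $Q$ therefore define a homomorphism
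\[
P\longrightarrow W=\Sym_n^s\rtimes Q\,.
\]
An element of its kernel lies in $E$ and centralizes each $\Alt(\Delta_i)$, so it is trivial. The image contains $\Alt_n^s$ and maps onto $Q$, so its index is at most $2^s$. By Proposition~\ref{prop:sym}, $\kappa^*(\Sym_n)\leq\e^{n+4\sqrt n}\leq\e^{2n}$. Now~\eqref{eq:star} and Lemma~\ref{lem:wreath} give
\[
\kappa^*(P)\leq2^{s/2}\kappa^*(W)\leq\big(\sqrt2\,\e^{2n}\big)^s\kappa^*(Q)\,.
\]
Since $s\leq t$ and $\sqrt2\,\e^{2n}\leq10^{n-1}$ for $n\geq16$, we obtain~\eqref{eq:step}.
\end{proof}

\section{Extensions with arbitrary Galois group}\label{sec:general}

To prove Theorem~\ref{thm:main} we cut $G$ into layers and bound each of them by a power of $\mu(L)$. This is the approach used to bound $[G:F(G)]$ by a power of $b(G)$ in the work on Gluck's conjecture~\cite{Glu,CHMN}, and the orbit argument for the solvable layer is taken from Moret\'o and Wolf~\cite{MoW}. The two non-solvable layers are handled by $\kappa$.

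\subsection{Simple groups}

\begin{prop}\label{prop:simple}
There is an absolute constant $c_0>0$ such that $\kappa(S)\leq|S|^{-c_0}$ for every non-abelian finite simple group $S$.
\end{prop}

\begin{proof}
We first check that $\kappa(S)<1$. Let $J$ be a minimal non-abelian subgroup of $S$. It is solvable by~\cite{MM}, so it has a normal subgroup $A$ of prime index. This subgroup is abelian by minimality, and it is not central in $J$. Thus $J$ has fewer than $|A|$ orbits on $A$, and Lemma~\ref{lem:basic}(3) applies.

We may therefore disregard finitely many groups. By the classification, three cases remain. We refer to~\cite{Wil} for the standard subgroups used below.

(i) \emph{$S=\Alt_n$ with $n$ large.} By Lemma~\ref{lem:basic}(1) and Proposition~\ref{prop:sym},
\[
\kappa(S)\leq2\kappa(\Sym_n)\leq|S|^{-1/4}\,.
\]

(ii) \emph{$S$ is a classical group over $\F_q$ whose natural module has dimension $d\geq20$.} Put $s=\lfloor d/5\rfloor\geq4$. In the symplectic, unitary and orthogonal cases the Witt index is at least $d/2-1\geq2s+1$. So in all cases a Levi subgroup provides a homomorphism $\SL_{2s+1}(\F_q)\to S$ with central kernel. It is injective on the abelian unipotent group $A$ of the matrices
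\[
\begin{pmatrix}I_s&X&0\\0&I_s&0\\0&0&1\end{pmatrix},\qquad X\in M_s(\F_q)\,.
\]
For $g,h\in\GL_s(\F_q)$, the block diagonal matrix with entries $g$, $h$ and $\det(gh)^{-1}$ normalizes $A$ and sends $X$ to $gXh^{-1}$. The orbits of this action are classified by the rank of $X$. By Lemma~\ref{lem:basic}(3),
\[
\kappa(S)\leq(s+1)q^{-s^2}\leq q^{-s^2/2}\,.
\]
Since $d\leq6s$, we have $|S|\leq q^{2d^2}\leq q^{72s^2}$, and so $\kappa(S)\leq|S|^{-1/144}$.

(iii) \emph{$S$ is any other group of Lie type over $\F_q$, with $q\geq9$.} The rank is now bounded, so $|S|\leq q^C$ with $C$ absolute. If $S$ is a Suzuki group, let $A$ be the centre of a Sylow $2$-subgroup. It has order $q$, and its normalizer is transitive on $A\setminus\{1\}$. In the other cases $S$ contains $\SL_2(\F_q)$ or $\PSL_2(\F_q)$, and we let $A$ be the upper unipotent subgroup. It has order $q$, and the diagonal matrices have at most three orbits on it. In all cases
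\[
\kappa(S)\leq3/q\leq q^{-1/2}\leq|S|^{-1/(2C)}\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We use two facts about solvable groups.
\begin{itemize}
\item Gasch\"utz's theorem (see~\cite[Theorem 1.12]{MaW}): if $R$ is solvable with Frattini subgroup $\Phi(R)$, then $F(R)/\Phi(R)$ is a direct sum of irreducible $R/F(R)$-modules over prime fields, and $R/F(R)$ acts faithfully on this sum.
\item Seress's theorem~\cite{Ser}: a primitive solvable permutation group has a base of size at most $4$. Equivalently, if a solvable group acts faithfully and irreducibly on a finite vector space over a prime field, then there are three vectors with trivial common stabilizer.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\mu=\mu(L)$ is finite. Let $R$ be the largest solvable normal subgroup of $G$ and let $F=F(G)=F(R)$. By Lemmas~\ref{lem:section} and~\ref{lem:positive}(2),
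\begin{equation}\label{eq:layer1}
b(F)\leq\mu\,.
\end{equation}

Next, $A=F/\Phi(R)$ is an abelian normal subgroup of the section $R/\Phi(R)$. By Gasch\"utz's theorem, $\widehat A$ is a faithful $R/F$-module and a direct sum of irreducible modules $V_i$. Apply Seress's theorem to the image of $R/F$ in each $\GL(V_i)$, and let $v_{i,1},v_{i,2},v_{i,3}$ be the resulting vectors. The three elements $\sum_iv_{i,j}$ of $\widehat A$ have trivial common stabilizer in $R/F$. So one of them has an orbit of length at least $[R:F]^{1/3}$. By Lemmas~\ref{lem:section} and~\ref{lem:positive}(3),
\begin{equation}\label{eq:layer2}
[R:F]\leq\mu^3\,.
\end{equation}

Suppose now that $R\neq G$. The socle of $G/R$ is a product $N=S_1\times\dots\times S_k$ of non-abelian simple groups, and its centralizer in $G/R$ is trivial. By Propositions~\ref{prop:count} and~\ref{prop:simple} and Lemma~\ref{lem:basic}(2),
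\[
\mu\geq\frac1{\kappa(N)}\geq\prod_{i=1}^k|S_i|^{c_0}=|N|^{c_0}\,.
\]
Let $P\subset\Sym_k$ be the group of permutations of the $S_i$ induced by $G$. It is a quotient of $G$, and $|N|\geq60^k$. So Propositions~\ref{prop:count} and~\ref{prop:perm} give
\[
\sqrt{|P|}\leq10^{k-1}\mu\leq|N|\mu\,.
\]
The kernel of $G/R\to P$ embeds in $\prod_i\Aut(S_i)$. Every finite simple group is generated by two elements, so $|\Aut(S_i)|\leq|S_i|^2$. Hence
\begin{equation}\label{eq:layer3}
[G:R]\leq|N|^2|P|\leq|N|^4\mu^2\leq\mu^{2+4/c_0}\,.
\end{equation}
The resulting bound for $[G:R]$ also holds if $R=G$.

By~\eqref{eq:layer2} and~\eqref{eq:layer3}, $[G:F]\leq\mu^{5+4/c_0}$. Every irreducible character of $G$ is a constituent of $\Ind_F^G\phi$ for some $\phi\in\Irr(F)$. Using~\eqref{eq:layer1}, we conclude that
\[
b(G)\leq[G:F]\,b(F)\leq\mu^{6+4/c_0}\,.
\]
This proves the theorem with $c=(6+4/c_0)^{-1}$.
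\end{proof}

\section*{Appendix: proof of Theorem~\ref{thm:four}}

We follow the plan used in~\cite[\S5]{HKMS} for $m=3$. The groups $\Alt_5$ and $\PSL_2(\F_7)$ require a further argument, because their proper subgroups have no irreducible character of degree greater than $3$.

\medskip
\noindent\emph{The solvable case.} Assume that $G$ is solvable and $b(G)\geq4$. By Lemma~\ref{lem:section}, we may suppose that $b(Q)\leq3$ for every proper section $Q$ of $G$. Let $N$ be a normal subgroup of prime index $p$, and let $\phi\in\Irr(N)$.

We claim that $L(s,\phi)$ is a Hecke $L$-function or the $L$-function of a cusp form on $\GL_2$. For $\phi(1)=2$ this is the theorem of Langlands and Tunnell~\cite{Lan,Tun}. For $\phi(1)=3$ it suffices to see that $\phi$ is imprimitive, hence monomial. The solvable primitive finite subgroups of $\mathrm{PGL}_3(\C)$ are the Hessian groups of order $36$, $72$ and $216$ (see~\cite{Bli}). Each contains the Frobenius group $(\Z/3\Z)^2\rtimes\Z/4\Z$, which has an irreducible character of degree $4$. So none of them is a quotient of $N$, and the claim follows. In particular each $L(s,\phi)$ is holomorphic in the critical strip and has $\gg T\log T$ zeros up to height $T$.

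Let $\chi\in\Irr(G)$ have degree at least $4$. Its restriction to $N$ is reducible, so $\chi=\Ind_N^G\phi$ for some $\phi\in\Irr(N)$ with $p$ distinct conjugates. All these conjugates have $L$-function $L(s,\chi)$. By~\eqref{eq:artin} applied to $L/L^N$, the quotient $\zeta_L(s)/L(s,\chi)^{p\phi(1)}$ is holomorphic in the critical strip. Thus $\mu(L)\geq p\phi(1)=\chi(1)\geq4$.

\medskip
\noindent\emph{The non-solvable case.} By Lemma~\ref{lem:section} we may suppose that $G$ is a minimal simple group. By Thompson's classification~\cite[Corollary 1]{Tho}, $G$ is then $\Alt_5$, $\PSL_2(\F_7)$, $\PSL_3(\F_3)$, a Suzuki group over $\F_q$ with $q\geq8$, or a group $\PSL_2(\F_q)$ with $q=8$ or $q\geq13$. In the last three cases Lemma~\ref{lem:positive}(3) gives $\mu(L)\geq6$. For $\PSL_3(\F_3)$ we use the translations in its subgroup $\AGL_2(\F_3)$. For the other two families we use the subgroup $A$ from case (iii) of the proof of Proposition~\ref{prop:simple}; the orbits of the non-trivial characters have length $(q-1)/\gcd(2,q-1)$.

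Let now $G$ be $\Alt_5$ or $\PSL_2(\F_7)$. It contains a Frobenius group $B=A\rtimes\Z/3\Z$, with $A=(\Z/2\Z)^2$ or $A=\Z/7\Z$ respectively. Let $\omega$ be a linear character of $B$ of order $3$. The elements of order $3$ form a single class in $G$, so $\Ind_B^G\omega=\Ind_B^G\overline\omega$. Let $\rho$ be a zero of $L(s,\Ind_B^G\omega)$ in the critical strip, and consider its Heilbronn character (see~\cite{St,FM})
\[
\theta=\sum_{\chi\in\Irr(G)}\big(\ord_{s=\rho}L(s,\chi)\big)\chi\,.
\]
Then $r=\theta(1)$ is the order of $\zeta_L$ at $\rho$. By Frobenius reciprocity, $\theta$ restricts to a genuine character on every subgroup whose irreducible characters are all monomial. This applies to $B$ and to subgroups isomorphic to $\Sym_3$ or $\Sym_4$. Moreover $\omega$ and $\overline\omega$ both occur in $\theta|_B$, with multiplicity $\ord_{s=\rho}L(s,\Ind_B^G\omega)$. This order is therefore at most $r/2$.

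Suppose that $r\leq4$. The non-linear irreducible characters of $B$ have degree $3$, so $\theta|_B$ is a sum of linear characters. Thus $\theta$ takes the value $r$ on $A$, but not on the elements of order $3$.

If $G=\Alt_5$, it follows that $\theta$ takes the value $r$ on all involutions. Its restriction to a subgroup $\Sym_3$ is then a multiple of the trivial character, a contradiction. So $r\geq5$ for every $\rho$, and $\mu(L)\geq5$ by~\eqref{eq:count}.

If $G=\PSL_2(\F_7)$, then $\theta$ takes the value $r$ on the $48$ elements of order $7$. The elements of order $2$, $3$ and $4$ form three classes, of sizes $21$, $56$ and $42$. Let $\theta_2$, $\theta_3$ and $\theta_4$ be the corresponding values of $\theta$. Let $C_3$ and $C_4$ be cyclic subgroups of order $3$ and $4$ of a subgroup $\Sym_4\subset G$. Then
\[
168\langle\theta,1\rangle_G=49r+21\theta_2+56\theta_3+42\theta_4=84\langle\theta,1\rangle_{C_3}+84\langle\theta,1\rangle_{C_4}\,.
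\]
The right-hand side is positive. Indeed, the only irreducible representation of $\Sym_4$ without non-zero $C_3$-invariants is the one of dimension $2$, and it has non-zero $C_4$-invariants. Hence $\rho$ is a zero of $\zeta_K$. The points $\rho$ with $r\leq4$ therefore account for at most $2N_K(T)$ zeros of $L(s,\Ind_B^G\omega)$ up to height $T$, counted with multiplicity. By~\eqref{eq:count}, this function has $(8+o(1))N_K(T)$ such zeros in all. So $N_L(T;5)\geq(6+o(1))N_K(T)$, and $\mu(L)\geq5$. \qed

\end{document}
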